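\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\fii{\varphi}
\newcommand\model{\vDash}
\newcommand\dia{\Diamond}
\newcommand\diadot{\Diamond^{+}}
\newcommand\ET{\bigwedge}
\newcommand\LOR{\bigvee}
\newcommand\sset{\subseteq}
\newcommand\bez{\smallsetminus}
\newcommand\nul{\varnothing}
\newcommand\two{\mathbf2}
\newcommand\up{\mathord\uparrow}
\newcommand\down{\mathord\downarrow}
\newcommand\lh[1]{\lvert#1\rvert}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\lgc[1]{\mathbf{#1}}
\newcommand\kiv{\lgc{K4}}
\newcommand\np{\mathrm{NP}}
\newcommand\conp{\mathrm{coNP}}
\newcommand\psp{\mathrm{PSPACE}}
\newcommand\NEXP{\mathrm{NEXP}}
\newcommand\coNEXP{\mathrm{coNEXP}}
\newcommand\DEXP{\mathrm{DEXP}}
\newcommand\TOWER{\mathrm{TOWER}}
\newcommand\Sig{\Sigma^{\exp}_2}
\newcommand\The{\Theta^{\exp}_2}
\DeclareMathOperator\poly{poly}
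\DeclareMathOperator\val{val}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Cl}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\title{Rules with parameters beyond cluster-extensible logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek classified the complexity of unifiability with parameters in cluster-extensible (clx) transitive modal
logics. We extend the classification to all finitely axiomatizable cofinal subframe logics of bounded width, and to all
logics of bounded depth and width. Two more classes, $\DEXP$ and $\The$, occur. We also solve his problem on
parameter-free unifiability: in a consistent clx logic it is $\np$-complete or $\NEXP$-complete, according to an
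explicit criterion.

We then show that the extension has two real limits. Unifiability is decidable in every decidable cofinal subframe
logic, but with no bound on width it can be $\TOWER$-complete. Admissibility is undecidable, even without parameters, in
$\lgc{K4BW}_k$, $\lgc{S4BW}_k$, $\lgc{GLBW}_k$, and the superintuitionistic logic $\lgc{BW}_k$, for every $k\ge4$.
\end{abstract}

\section{Introduction}

This paper is about the computational complexity of unifiability and admissibility in transitive modal logics. A
substitution \emph{unifies} a formula in a logic~$L$ if it turns it into a theorem of~$L$, and a rule is
\emph{admissible} if every unifier of its premises unifies its conclusion. Formulas may contain \emph{parameters}, which
substitutions leave fixed. Rybakov~\cite{ryb} proved that both problems are decidable in the basic transitive logics,
and Ghilardi~\cite{ghil} related them to projective formulas. The sharpest complexity results are due to
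Je\v r\'abek~\cite{admcomp,II}. The main theorem of~\cite{II} concerns the \emph{cluster-extensible (clx)} logics
of~\cite{I}, such as $\kiv$, $\lgc{S4}$, $\lgc{GL}$, and $\lgc{S4.3}$. In each consistent clx logic, unifiability and
inadmissibility with parameters are complete for the same class, which is one of $\Pi^p_2$, $\psp$, $\NEXP$, $\coNEXP$,
and~$\Sig$.

That paper leaves three gaps. First, its upper bounds need either the extension property of clx logics or a bound on
depth. Neither is available in the logics of bounded width $\lgc{S4BW}_k$ or $\lgc{GLBW}_k$, $k\ge2$, for which we know
of no previous proof even of decidability. Second, its upper and lower bounds do not always match for logics of bounded
depth and width. Third, it asks where the line between $\np$ and $\NEXP$ runs for parameter-free unifiability in
nonlinear clx logics, and whether intermediate complexities occur. We close all three gaps for unifiability. The main
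new tool says that in a cofinal subframe logic, a unifier that works on frames of linear depth can be converted to one
that works on all frames.

One would like the classification to hold for both problems in all finitely axiomatizable cofinal subframe logics. We
disprove this twice: unifiability can be nonelementary if the width is unbounded, and admissibility is undecidable
already at width~$4$. Undecidability of admissibility was known for a decidable modal logic constructed for the purpose by
Chagrov~\cite{chag}, for logics with the universal modality~\cite{wz}, and very recently for the nontransitive
logic~$\lgc K$~\cite{paw}. We are not aware of an earlier example of a decidable superintuitionistic logic, or of a
decidable extension of~$\lgc{S4}$, with this property.

Several ideas come from elsewhere. The depth reduction refines the selection of maximal points of Fine~\cite{fine} and
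Zakharyaschev~\cite{zakh}. Our $\Sig$ algorithm adapts the pruned models of~\cite{II}, and our lower bounds in the
exponential hierarchy build on the reductions given there. Loop contractibility was used as a source of undecidability
in distributed computing by Gafni and Koutsoupias~\cite{gk} and Herlihy and Rajsbaum~\cite{hr}, and our grid is
reminiscent of the one in Gimbert~\cite{gim}. Finally, \cite{II} announces a sequel that would complete the case of
bounded depth and width. We know of no written version, but to our recollection $\DEXP$ and $\The$ appear in this
connection in Je\v r\'abek's talks~\cite{talks}, and we claim no priority for their role there.

\subsection{Overview of results}

Call a logic $L\supseteq\kiv$ \emph{tame} if it has bounded width, and it either has bounded depth, or is a finitely
axiomatizable cofinal subframe logic. Tame and clx logics are finitely axiomatizable (\cite[Thm.~5.16]{sfef},
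\cite[\S4.3]{I}). If $L$ has axioms in $m\ge1$ variables, a cluster is \emph{large} if it has at least $c=2^m$ points.
Large clusters can be enlarged at will (Lemma~\ref{lem:large}), so the next definition does not depend on~$m$.

\begin{Def}\label{def:link}
$L$ is \emph{forked} if some rooted $L$-frame has a large cluster and a point incomparable with it. $L$ is
\emph{linked} if
\begin{itemize}
\item[(a)] some nonlinear rooted $L$-frame has a large final cluster, or
\item[(b)] there are a rooted $L$-frame with a large inner cluster and a nonlinear rooted $L$-frame that have final
clusters of the same reflexivity.
\end{itemize}
Notice that forked logics are linked.
\end{Def}

\begin{table}
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c||c||c|}
\hline
width&cluster size&further condition&unifiability&examples ($k\ge2$)\\
\hline\hline
$1$&bounded&depth $d<\infty$&$\Pi^p_{2d}$&$\lgc{GL.3}\oplus\lgc{BD}_d$\\
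$1$&bounded&unbounded depth&$\psp$&$\lgc{GL.3}$\\
$1$&unbounded&&$\coNEXP$&$\lgc{S5}$, $\lgc{S4.3}$\\
\hline
$\ge2$&bounded&&$\NEXP$&$\lgc{GL}$, $\lgc{GLBW}_k$, $\lgc{S4GrzBW}_k$\\
$\ge2$&unbounded&not linked&$\DEXP$&$\lgc{S5}\cap\lgc{S4GrzBW}_k$\\
$\ge2$&unbounded&linked, not forked&$\The$&see Example~\ref{exm:theta}\\
$\ge2$&unbounded&forked&$\Sig$&$\kiv$, $\lgc{K4BW}_k$, $\lgc{S4.2BW}_k$\\
\hline
\end{tabular}
\caption{Complexity of unifiability with parameters in clx and tame logics.}
\label{tab}
\end{table}

\begin{Thm}\label{thm:main}
In every consistent logic that is clx or tame, unifiability with parameters is complete for the class given in
Table~\ref{tab}.
\end{Thm}
The clx case is the theorem of~\cite{II}; there, the rows $\DEXP$ and $\The$ are empty.

\begin{Thm}\label{thm:free}
Let $L$ be a consistent clx logic. Parameter-free $L$-unifiability is $\NEXP$-complete if $L$ is nonlinear,
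$L\sset\lgc{GL.3}$, and $L\nsupseteq\lgc{GL}$. Otherwise it is $\np$-complete.
\end{Thm}

\begin{Thm}\label{thm:csf}
Unifiability with parameters is decidable in every decidable cofinal subframe logic. For finitely axiomatizable ones it
is in $\TOWER$, and it is $\TOWER$-complete for some finitely axiomatizable subframe logic above~$\lgc{S4}$.
\end{Thm}

\begin{Thm}\label{thm:undec}
Let $k\ge4$, and let $L$ be one of $\lgc{K4BW}_k$, $\lgc{S4BW}_k$, $\lgc{GLBW}_k$, $\lgc{S4GrzBW}_k$, or the
superintuitionistic logic~$\lgc{BW}_k$. Inadmissibility of parameter-free single-conclusion rules in~$L$ is
$\Sigma^0_1$-complete, and in particular undecidable.
\end{Thm}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:upper} proves all the upper bounds, and Section~\ref{sec:lower}
the lower bounds. The proof of Theorem~\ref{thm:undec} in Section~\ref{sec:undec} can be read on its own.

\section{Preliminaries}\label{sec:prel}

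We use the terminology of \cite{I,II}, and refer to~\cite{cz} for background. Frames are finite transitive Kripke frames
unless stated otherwise, and all our logics have the finite model property (fmp). We write $u\le v$ if $u<v$ or $u=v$.
The closures of~$X$ upwards and downwards under~$\le$ are $X\up$ and $X\down$; an \emph{up-set} or a \emph{down-set} is a
set closed in this way. For a cluster~$C$, the sets of points strictly above and strictly below~$C$ are $C^>$ and~$C^<$.
The frame $X^C$ is $X$ with $C$ attached as a root cluster. We put $\boxdot\psi=\psi\land\Box\psi$,
$\diadot\psi=\psi\lor\dia\psi$, $\psi^1=\psi$, and $\psi^0=\neg\psi$. The \emph{relativization} $\psi^\kappa$ of~$\psi$
to a formula~$\kappa$ replaces each $\Box\chi$ with $\Box(\kappa\to\chi^\kappa)$. At a point satisfying~$\kappa$, it says
that $\psi$ holds in the submodel defined by~$\kappa$.

Cofinal subframe logics have the fmp \cite{fine,zakh}. The only other property we need is that a subset of an $L$-frame
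that includes all final clusters is again an $L$-frame. A logic with the fmp is \emph{clx} if, whenever some rooted
$L$-frame has root cluster~$C$ with $l$ immediate successor clusters, attaching a root cluster isomorphic to~$C$ with $l$
immediate successor clusters to any $L$-frame gives an $L$-frame. By taking p-morphic images, the same then holds for
smaller positive~$l$, and for smaller clusters of the same reflexivity.

\begin{Lem}\label{lem:large}
If a large cluster of an $L$-frame is replaced with any reflexive cluster, the result is an $L$-frame.
\end{Lem}
\begin{proof}
A valuation of $m$ variables realizes at most $c$ assignments in the new cluster. Thus, it is bisimilar to a valuation
on the original frame.
\end{proof}

Let $\fii$ be a formula of length~$n$ with parameters~$P$ and variables~$V$. A \emph{$P$-frame} is a frame with a
valuation of~$P$, and $e_u\in\two^P$ is the assignment at its point~$u$. We may assume that unifiers of~$\fii$ map
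variables to formulas in the parameters~$P$ alone. Such a substitution induces a valuation on each $P$-frame. Its value
at~$u$ depends only on~$u\up$, and is preserved by p-morphisms of $P$-frames. The \emph{universal frame} $U_L(P)$
(\cite[\S8.7]{cz}, \cite[\S2]{II}) is a possibly infinite $P$-frame with finitely many points of each depth. All its
points are definable, and every $P$-frame based on an $L$-frame has a unique p-morphism to it.

Let $B$ be the set of~$\psi$ such that $\Box\psi$ is a subformula of~$\fii$, and for a model~$W$, let
$B^+(W)=\{\psi\in B:W\model\psi\}$. For $v\in\two^V$, $e\in\two^P$, and $X\sset B$, let $A(v,e,X)$ be the Boolean
assignment that extends $v$ and~$e$, and makes $\Box\psi$ true iff $\psi\in X$. We say that $e$ is \emph{idle for~$X$} if
$A(v,e,X)\model\fii\land\ET X$ for some~$v$. The following is immediate by induction on subformulas.

\begin{Obs}\label{obs}
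Let $W$ be a model with root cluster~$C$, $X=B^+(C^>)$, and $X'=B^+(W)$.
\begin{enumerate}
\item The truth of subformulas of~$\fii$ in~$C$ depends only on~$X$ and on the valuation in~$C$.
\item If $W\model\fii$, and either $C$ is reflexive or $X=X'$, then $e_u$ is idle for~$X'$ for each $u\in C$.
\item Let $W\model\fii$, and let $C$ be reflexive. Both $X'$ and the truth of~$\fii$ are preserved if we add to~$C$ a point
carrying an assignment idle for~$X'$ together with its witness~$v$. They are also preserved if we shrink $C$ to a
nonempty subset that still refutes every $\psi\in B$ refuted in~$C$.
\end{enumerate}
\end{Obs}

A $P$-cluster is \emph{separated} if its points carry distinct assignments. It \emph{takes $X$ to~$X'$} if it has a
valuation of~$V$ such that, when it is placed below a model with $B^+=X$, $\fii$ holds in it and the new~$B^+$ is~$X'$.
For separated clusters this is decidable in time $2^{\poly(n)}$: by Observation~\ref{obs}, it suffices to try all
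subclusters of at most $n$ points with all valuations, and test the remaining points for idleness.

\subsection{Complexity classes}

Exponential time means time $2^{\poly(n)}$. We have $\Sig=\NEXP^\np$, and $\DEXP$ is the class of intersections of a
$\NEXP$ language with a $\coNEXP$ language. The class $\The$ consists of languages decidable in exponential time with
polynomially many queries, of exponential length, to an $\np$ oracle. The class $\TOWER$~\cite{schmitz} consists of
problems solvable in time bounded by a tower of exponentials of elementary height. Completeness refers to elementary
reductions for $\TOWER$, to computable ones for~$\Sigma^0_1$, and to logspace reductions otherwise.

\section{Upper bounds}\label{sec:upper}

\subsection{Cofinal subframe logics}

\begin{Thm}\label{thm:depth}
Let $L$ be a cofinal subframe logic, and $d=\lh B+2$. Then $\fii$ is $L$-unifiable iff it is
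$(L\oplus\lgc{BD}_d)$-unifiable.
\end{Thm}
\begin{proof}
The left-to-right implication is trivial. Let $\sigma$ unify $\fii$ in $L\oplus\lgc{BD}_d$. We will apply $\sigma$ on a
definable subframe outside of which all points are idle.

Let $\eta_j$ be a formula in the parameters~$P$ that defines the points of depth at most~$j$ in $U_\kiv(P)$. In any
$P$-frame, $\eta_j$ defines an up-set, and if $\eta_j$ holds in~$C^>$, then $\eta_{j+1}$ holds in~$C$. If $j\le d$, and
$\eta_j$ holds throughout a $P$-frame based on an $L$-frame, then so does $\sigma(\fii)$, as the frame has a p-morphic
image of depth at most~$d$.

Given a $P$-frame~$W$ based on an $L$-frame, put $K_0=\nul$, $T_0=W$, and
\begin{align*}
Y_j&=K_j\cup T_j\down,\\
K_{j+1}&=\{u\in Y_j:Y_j,u\model\eta_{j+1}\},\\
X_j(u)&=\{\psi\in B:K_j,u'\model\sigma(\psi)\text{ for all }u'\in K_j\text{ such that }u<u'\},\\
T_j&=\{u\in W\bez K_j:e_u\text{ is not idle for }X_j(u)\}\qquad(j\ge1).
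\end{align*}
Here $Y_j$ and $K_j$ are regarded as $P$-frames in their own right. By relativization, the sets $K_j$, $T_j$, $Y_j$, and
the conditions $\psi\in X_j(u)$, are defined by formulas in the parameters~$P$ that do not depend on~$W$. Since $K_{j+1}$
is an up-set of~$Y_j$, it satisfies $\eta_{j+1}$.

\begin{Cl}
For each~$j$, $K_j\cap T_j\down=\nul$, $K_j$ is an up-set of~$K_{j+1}$, and $T_{j+1}\sset T_j\down$. Every maximal cluster
of~$T_j\down$ is included in~$K_{j+1}$.
\end{Cl}
\begin{proof}
The first assertion is trivial for $j=0$; assume it holds for~$j$. Then $K_j$ is an up-set of~$Y_j$ satisfying~$\eta_j$,
hence it is an up-set of~$K_{j+1}$. The points of~$Y_j$ strictly above a maximal cluster of~$T_j\down$ lie in~$K_j$, so
this cluster is included in~$K_{j+1}$. A point $u\notin T_j\down$ sees no point of $K_{j+1}\bez K_j$, hence
$X_{j+1}(u)=X_j(u)$ and $u\notin T_{j+1}$. Thus, $T_{j+1}\sset T_j\down\bez K_{j+1}\sset Y_j\bez K_{j+1}$. As $K_{j+1}$ is
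an up-set of~$Y_j$, this gives the first assertion for $j+1$.
\end{proof}

In particular, $K_1$ includes all final clusters. Therefore $K_j$ is an $L$-frame and $K_j\model\sigma(\fii)$ for
$1\le j\le d$.

\begin{Cl}
$T_d=\nul$.
\end{Cl}
\begin{proof}
We show by induction on $j=1,\dots,d$ that $\lh{X_j(u)}\le\lh B-j+1$ for $u\in T_j$. This is clear for $j=1$. Let
$u\in T_{j+1}$, and let $C$ be a maximal cluster of $T_j\down$ above~$u$. It contains a point $z\in T_j$, and it lies
in~$K_{j+1}$, hence strictly above~$u$. In the model induced by~$\sigma$ on~$K_{j+1}$, we have $B^+(C^>)=X_j(z)$. As $e_z$
is not idle for this set, Observation~\ref{obs}(ii) gives $B^+(C\up)\subsetneq X_j(z)$. Finally,
$X_{j+1}(u)\sset B^+(C\up)$.
\end{proof}

Write $K=K_d$ and $X(u)=X_d(u)$. Fix a witness $v(e,X)$ for each $e$ idle for~$X$. There is a substitution~$\tau$,
independent of~$W$, such that $\tau(x)$ holds at $u\in K$ iff $K,u\model\sigma(x)$, and at $u\notin K$ iff $v(e_u,X(u))$
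makes $x$ true. Put $A_u=A(v(e_u,X(u)),e_u,X(u))$ for $u\notin K$. We claim that for each subformula $\chi$ of~$\fii$,
\[W,u\model\tau(\chi)\quad\text{iff}\quad
\begin{cases}K,u\model\sigma(\chi),&u\in K,\\A_u\model\chi,&u\notin K.\end{cases}\]
The only nontrivial induction step is for $\chi=\Box\psi$, where the right-hand side says $\psi\in X(u)$ in both cases. If
$\psi\notin X(u)$, a successor of~$u$ in~$K$ refutes $\tau(\psi)$. If $\psi\in X(u)$, then $\tau(\psi)$ holds in all
successors from~$K$. It also holds in all successors $u'\notin K$, since $\psi\in X(u)\sset X(u')$ and
$A_{u'}\model\ET X(u')$. Taking $\chi=\fii$, we get $W\model\tau(\fii)$, and $\vdash_L\tau(\fii)$ follows by the fmp.
\end{proof}

\begin{Cor}\label{cor:dec}
Unifiability is decidable in every decidable cofinal subframe logic~$L$. It is in $\TOWER$ if $L$ is finitely
axiomatizable.
\end{Cor}
\begin{proof}
The frame $U_{L\oplus\lgc{BD}_d}(P)$ is finite, of size at most a tower of height $O(n)$, and $\fii$ is unifiable iff some
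valuation on it makes $\fii$ true. To construct it, we only need to recognize rooted $L$-frames. This can be done using
frame formulas if $L$ is decidable, and by checking the axioms if there are finitely many.
\end{proof}

\subsection{Logics of bounded width}

Let $L$ be tame, of width at most~$k$. If $L$ has bounded depth, let $d$ be its depth; otherwise let $d=\lh B+2$. By
Theorem~\ref{thm:depth}, we may work with $L'=L\oplus\lgc{BD}_d$. A rooted $L'$-frame has at most $kd$ clusters. The
\emph{shape} of a frame is obtained by forgetting valuations and cutting each large cluster to $c$ points. By
Lemma~\ref{lem:large}, being an $L'$-frame depends only on the shape. Rooted $L'$-frames have $2^{\poly(n)}$ shapes,
which are of polynomial size and can be recognized in polynomial space.

Let $F$ be such a shape, or $F=\nul$. We extend $F$ downwards, level by level, so that for every up-set $X\supseteq F$ and
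every separated $P$-cluster~$C$ for which $X^C$ is an $L'$-frame, there is exactly one copy of~$C$ with $C^>=X$. Let $U_F$
be the finite $P$-frame consisting of the added points, and $U=U_\nul$. Since $U$ is an $L'$-frame that includes
$U_{L'}(P)$ as an up-set, \emph{$\fii$ is $L$-unifiable iff some valuation on~$U$ makes it true}.

We will twice use the following fact. If no two clusters of a model (or a $P$-frame) with the same strict successors are
isomorphic, then distinct clusters generate nonisomorphic submodels. This follows by induction on depth. For instance,
let $S_F$ be the set of $u\in U_F$ such that $u\up\cap U_F$ contains no large cluster. Its clusters generate distinct
$P$-frames of at most $ckd$ points. Hence $S_F$ has exponential size, and it can be constructed in exponential time.

\begin{Thm}\label{thm:ub}
Let $L$ be tame.
\begin{enumerate}
\item $L$-unifiability is in $\Sig$. It is in $\NEXP$ if $L$ has bounded cluster size.
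\item If $L$ is linear, it is in $\coNEXP$. It is in $\psp$ if $L$ also has bounded cluster size.
\item If $L$ is not linked, it is in $\DEXP$.
\item If $L$ is not forked, it is in $\The$.
\end{enumerate}
\end{Thm}
\begin{proof}
(i): If the cluster size is bounded, there are no large clusters. Then $U=S_\nul$, and we guess the valuation. In general,
say that a cluster~$D$ of a model \emph{covers} a separated $P$-cluster~$C$ if $D$ is isomorphic, as a $P$-frame, to a
subcluster of~$C$, and the assignments at the remaining points of~$C$ are idle for $B^+(D\up)$.

\begin{Cl}
$\fii$ is $L$-unifiable iff there is an $L'$-model $Z\model\fii$ of size $2^{\poly(n)}$ such that
\begin{itemize}
\item[$(\dagger)$] for every up-set $X\sset Z$ and every separated $P$-cluster~$C$ for which $X^C$ is an $L'$-frame, some
cluster $D\sset Z$ with $D^>=X$ covers~$C$.
\end{itemize}
\end{Cl}
\begin{proof}
Left to right: fix a valuation on~$U$ making $\fii$ true. In each cluster~$C$ of~$U$, choose a subcluster~$C'$ with at
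least $\min\{\lh C,c\}$ and at most $c+n$ points that refutes all $\psi\in B$ refuted in~$C$. We build an up-set~$\hat Z$
of~$U$, starting from~$\nul$, and let $Z$ be the union of the $C'$ for $C\sset\hat Z$. Then $Z$ has the same shape
as~$\hat Z$. By Observation~\ref{obs}, it agrees with~$U$ on subformulas of~$\fii$, and each $C'$ covers~$C$.

Suppose $(\dagger)$ fails for $X$ and~$C$, and let $\hat X$ be the corresponding up-set of~$\hat Z$. Then $\hat X^C$ is an
$L'$-frame, so $U$ has a copy of~$C$ with $C^>=\hat X$, and we add it to~$\hat Z$. No previous cluster of~$Z$ with strict
successors~$X$ was isomorphic to~$C'$ as a model, for it would cover~$C$. Thus, the process stops with $(\dagger)$
satisfied, and distinct clusters of~$Z$ generate nonisomorphic models. These have at most $kd(c+n)$ points, so
$\lh Z\le2^{\poly(n)}$.

Right to left: by induction on depth, we define a valuation on~$U$ making $\fii$ true, and a p-morphism $f$ from the
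underlying frame of~$U$ to that of~$Z$ such that $B^+(u\up)=B^+(f(u)\up)$. Given a cluster~$C$, put $X=f[C^>]$. Then
$B^+(X)=B^+(C^>)$, and $X^C$ is an $L'$-frame, being a p-morphic image of~$C\up$. Take $D$ as in $(\dagger)$. We copy the
valuation of~$D$ to the corresponding subcluster of~$C$, use witnesses to idleness at the other points, and map $C$
onto~$D$. Observation~\ref{obs} gives the required properties.
\end{proof}

In $(\dagger)$, the set $X$ is generated by at most $k$ clusters, and $\lh C\le2^n$. So we may guess~$Z$, choose $X$
and~$C$ universally, and finish deterministically, all in exponential time.

(ii): Call a pair $\p{F,X}$, where $X\sset B$, \emph{good} if $U_F$ has a valuation that makes $\fii$ true in~$U_F$ when it
is placed below a model with $B^+=X$. We have to decide whether $\p{\nul,B}$ is good. Suppose that a cluster~$C$ of~$U_F$
is comparable with all points of every rooted subframe containing it. Then
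\begin{equation}\label{eq:cut}
\text{points of $C^<$ see nothing outside $C^<\cup C\up$, and $C^<\cong U_{F'}$,}
\end{equation}
where $F'$ is the shape of~$C\up$, including~$F$. If $L$ is linear, this applies to all clusters. Consequently,
\begin{equation}\label{eq:rec}
\parbox{.82\textwidth}{$\p{F,X}$ is good iff every separated $P$-cluster~$C$ for which $F^C$ is an $L'$-frame takes $X$ to
some~$X'$ such that $\p{F',X'}$ is good, $F'$ being the shape of~$F^C$.}
\end{equation}
The recursion has depth at most~$d$. For bounded cluster size, it runs in alternating polynomial time. In general, the
failure of goodness is certified by a set of pairs containing $\p{\nul,B}$, with one cluster~$C$ chosen for each pair, such
that all the resulting pairs $\p{F',X'}$ are again in the set. This certificate has exponential size, and it can be
checked in exponential time.

(iii): Call a final cluster \emph{ordinary} if it is not large, and it has the same reflexivity as a final cluster of some
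nonlinear rooted $L$-frame. Let $U_1$ be the up-set of $u\in U$ such that all final clusters in~$u\up$ are ordinary. As
(a) in Definition~\ref{def:link} fails, $u\up$ is linear for every $u\notin U_1$, hence $U\bez U_1$ is an up-set as well.
As (b) fails, $U_1\sset S_\nul$. Thus, the existence of a suitable valuation on~$U_1$ is a $\NEXP$ condition. On
$U\bez U_1$, it is a $\coNEXP$ condition by~\eqref{eq:rec}, with the first cluster restricted to be non-ordinary.

(iv): Now \eqref{eq:cut} holds for all large clusters. Let $F$ be empty, or have a large root cluster. The large clusters
above any point form a chain. Hence $U_F\bez S_F$ is the disjoint union of the sets $C\cup C^<$, where $C$ ranges over
large clusters with $C^>\sset S_F\cup F$, and none of these sets sees another.

For a shape~$F'$ with a large root cluster, call $\p{F',X}$ \emph{safe} if every large separated $P$-cluster takes $X$ to
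some $X'$ such that $\p{F',X'}$ is good. Then $\p{F,X}$ is good iff $S_F$ has a valuation with the following properties,
when placed below a model with $B^+=X$. It makes $\fii$ true. Moreover, whenever $Y$ is an up-set of~$S_F$ such that
attaching a large root cluster to $Y\cup F$ gives an $L'$-frame, of shape~$F'$, the pair $\p{F',X\cap B^+(Y)}$ is safe.

There are only exponentially many such~$Y$. So goodness for shapes of depth~$i$ is an $\np$ property of an exponentially
long input that includes the table of safe pairs of greater depth. Likewise, safety at depth~$i$ is a $\conp$ property
of the table of good pairs of depth~$i$. We can thus decide unifiability with $O(d)$ rounds of exponentially many
parallel $\np$ queries.

It remains to apply the census technique~\cite{hem}. Suppose we know the number of positive answers in each earlier
round. An $\np$ machine can then recover all the earlier answers, by guessing that many positive queries with their
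witnesses in each round. Hence ``at least $t$ queries of the current round are answered positively'' is an $\np$
question, and binary search finds the next number with polynomially many queries. The last round consists of the single
query $\p{\nul,B}$.
\end{proof}

\subsection{Formulas without parameters}

\begin{Thm}\label{thm:np}
Let $L$ be a clx logic. If $L$ is linear, or $L\nsubseteq\lgc{GL.3}$, or $L\supseteq\lgc{GL}$, then parameter-free
$L$-unifiability is in~$\np$.
\end{Thm}
\begin{proof}
The linear case is known (\cite[Thm.~2.6]{admcomp}, \cite[Rem.~4.4]{II}), so let $L$ be nonlinear. The problem depends only
on $U_L(\nul)$, and it is clearly in~$\np$ if this frame is finite. If $\lgc{GL}\sset L\sset\lgc{GL.3}$, then
$U_L(\nul)=U_{\lgc{GL.3}}(\nul)$, and we are back in the linear case.

Let $L\nsubseteq\lgc{GL.3}$, so that some irreflexive chain is not an $L$-frame. As $L$ is clx, its frames either have no
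irreflexive final points, or have no irreflexive inner points. In the first case, $U_L(\nul)$ is a single point. In the
second case, it has at most two points, unless final points of both kinds occur.

In this remaining case, let $L_1=\kiv\oplus(\dia\top\land\Box x\to x)$ be the logic of all frames without irreflexive inner
points. It is a cofinal subframe logic. If we regard $\Box\bot$ as an intuitionistic atom, $U_{L_1}(\nul)$ becomes the
Rieger--Nishimura ladder, which has branching~$2$ and two points of each depth. Since $L$ is nonlinear, it allows
reflexive points with one or two immediate successors, hence $U_L(\nul)=U_{L_1}(\nul)$. By Theorem~\ref{thm:depth}
for~$L_1$, it suffices to guess a valuation on the top $2(\lh B+2)$ points of the ladder.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Exponential hierarchy}

We use the following results of~\cite{II}. Unifiability is $\NEXP$-hard in nonlinear logics (Thm.~5.3), $\coNEXP$-hard in
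logics of unbounded cluster size (Thm.~5.6), and $\psp$-hard in logics of unbounded depth (Thm.~5.25). It is
$\Pi^p_{2d}$-complete in linear tabular logics of depth~$d$ (Cor.~5.27). It is $\Sig$-hard if rooted $L$-frames contain
arbitrarily big clusters incomparable with some point (Thm.~5.10). The first two reductions give slightly more.

\begin{Lem}\label{lem:xi}
Let $A_0\in\NEXP$ and $A_1\in\coNEXP$ be predicates of a word~$w$ and of $a\in\two^m$, where $m$ is polynomial
in~$\lh w$. From~$w$, we can compute in logspace formulas $\xi_0(q)$ and $\xi_1(q)$, sharing only the atoms
$q=q_0,\dots,q_{m-1}$, such that for every~$a$:
\begin{enumerate}
\item If $A_j(w,a)$, then $\xi_j(a)$ is $\kiv$-unifiable.
\item If $\xi_0(a)$ is unifiable in a nonlinear logic, then $A_0(w,a)$.
\item If $\xi_1(a)$ is unifiable in a logic of unbounded cluster size, then $A_1(w,a)$.
\end{enumerate}
\end{Lem}
\begin{proof}
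For fixed~$a$, this is \cite[Thms.~5.3, 5.6]{II}. Those reductions start from the third-order sentence of
\cite[Thm.~2.3]{II}, and copy its Boolean matrix into the formula. The input bits enter this matrix only as truth
constants, in the last step of its construction. We put the atoms~$q$ in place of the bits of~$a$.
\end{proof}

Let $F+T$ denote the frame in which all points of~$F$ see all points of~$T$.

\begin{Lem}\label{lem:freeze}
Let $\sigma$ be a substitution with variable-free values, $\xi$ a formula, and $\mathcal F$ a class of frames. Fix a
frame~$T$ (possibly empty) with a valuation of all parameters, and fix constant values, to be used on the frames
from~$\mathcal F$, of the parameters that do not occur in~$\xi$. Assume that for each $F\in\mathcal F$ and each valuation of
the parameters of~$\xi$ on~$F$, the valuation induced by~$\sigma$ on $F+T$ makes $\xi$ true in the submodel~$F$. Then $\xi$
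is unifiable in the logic of~$\mathcal F$.
\end{Lem}
\begin{proof}
Define $\psi'$ from~$\psi$ by substituting the constant values, and putting $(\Box\chi)'=\Box\chi'$ if $T\model\chi$, and
$(\Box\chi)'=\bot$ otherwise. For $u\in F$, we have $F,u\model\psi'$ iff $F+T,u\model\psi$. Thus, $x\mapsto\sigma(x)'$ is a
unifier.
\end{proof}

\begin{Thm}\label{thm:theta}
If a tame logic~$L$ is linked and not forked, then $L$-unifiability is $\The$-hard.
\end{Thm}
\begin{proof}
A language in $\The$ has the form $\exists a\,(A_0(w,a)\land A_1(w,a))$ with $A_0,A_1$ as in Lemma~\ref{lem:xi}. Here $a$
lists the oracle answers, $A_0$ says that the positive ones are correct and the machine accepts, and $A_1$ says that the
negative ones are correct. As $\The$ is closed under complement, the language also has the form
$\forall a\,(A_0(w,a)\lor A_1(w,a))$, with different $A_0,A_1$. Let $r$ be a new parameter, and
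$\gamma=\ET_{i<m}(\boxdot q_i\lor\boxdot\neg q_i)$.

Assume first that (a) of Definition~\ref{def:link} holds. Since $L$ is not forked, there is a nonlinear rooted frame~$F$
such that $F+T$ is an $L$-frame for every reflexive cluster~$T$. We use the $\forall$~form, treat $q$ as parameters, and
take a new variable~$z$. Let $\xi$ be
\[\gamma\to(\boxdot z\lor\boxdot\neg z)\land\bigl(z\land r\to\xi_0(q)^r\bigr)
  \land\bigl(\neg z\land\neg r\to\xi_1(q)^{\neg r}\bigr).\]
Suppose $\forall a\,(A_0\lor A_1)$. We define a substitution by cases according to the value~$a$ of~$q$. If $A_0(w,a)$, it
makes $z$ true, and uses a $\kiv$-unifier of $\xi_0(a)$ relativized to~$r$. Otherwise it makes $z$ false, and uses a
$\kiv$-unifier of $\xi_1(a)$ relativized to~$\neg r$. This unifies~$\xi$, as $q$ is constant above any point
satisfying~$\gamma$.

Conversely, let $\sigma$ unify~$\xi$ in~$L$. Fix~$a$, and give $q$ the value~$a$ everywhere. If $\sigma(z)$ is false in all
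reflexive clusters on which $r$ is false, then $\xi_1(a)$ is $\lgc{S5}$-unifiable by Lemma~\ref{lem:freeze}, hence
$A_1(w,a)$. Otherwise, fix such a cluster~$T$ where $\sigma(z)$ is true, and make $r$ true on~$F$. Then $\sigma(z)$ holds
throughout $F+T$, whatever the other parameters are on~$F$. By Lemma~\ref{lem:freeze}, $\xi_0(a)$ is unifiable in the
logic of~$F$, hence $A_0(w,a)$.

Now assume (b), witnessed by a frame with a large inner cluster~$C$, a nonlinear frame~$H$, and final clusters of
reflexivity~$*$. We use the $\exists$~form, treat $q$ as variables, and let $\xi$ be
\[\gamma\land\bigl(r\to\xi_0(q)^r\bigr)\land\bigl(r\to\xi_1(q)^r\bigr).\]
If $A_0(w,a)\land A_1(w,a)$, we substitute $a$ for~$q$, and relativize $\kiv$-unifiers of $\xi_0(a)$ and $\xi_1(a)$ to~$r$.

Conversely, let $\sigma$ unify~$\xi$ in~$L$. Due to~$\gamma$, $\sigma(q)$ is constant on every rooted $L$-frame, under any
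valuation of parameters. Final clusters of reflexivity~$*$ with all parameters false are bisimilar, so $\sigma(q)$ has
the same value~$a$ on all of them. As $L$ is not forked, $T=C^>$ contains a final cluster of reflexivity~$*$. Make all
parameters false on~$T$, and let $F$ range over reflexive clusters, with $r$ true. Lemma~\ref{lem:freeze} shows that
$\xi_1(a)$ is $\lgc{S5}$-unifiable, hence $A_1(w,a)$.

If $H$ has only one final cluster~$T$, the same argument with the nonlinear rooted frame $F=H\bez T$ gives $A_0(w,a)$. If
it has more, then $\sigma(q)$ has value~$a$ on~$H$ under every valuation of parameters. Indeed, making all parameters
false on a final cluster of reflexivity~$*$ does not affect the value on another final cluster. So we may use
Lemma~\ref{lem:freeze} with $F=H$, $T=\nul$, and $r$ true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For clx logics, this is \cite[Cors.~5.4, 5.7, 5.11, 5.27]{II}; a nonlinear clx logic of unbounded cluster size is forked,
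as any two rooted frames can be given a common root. Let $L$ be tame. The first row of the table is
\cite[Cor.~5.27]{II}, and the other upper bounds are in Theorem~\ref{thm:ub}. If $L$ is nonlinear and has unbounded
cluster size, $\xi_0\land\xi_1$ from Lemma~\ref{lem:xi} with $m=0$ gives $\DEXP$-hardness. The remaining lower bounds are
Theorem~\ref{thm:theta} and the results of~\cite{II} quoted above, using Lemma~\ref{lem:large} in the forked case.
\end{proof}

\begin{Exm}\label{exm:theta}
For $k\ge2$, the logic of $\lgc{S4.2BW}_k$-frames without proper inner clusters is tame, linked, and not forked. Its
unifiability problem is $\The$-complete.
\end{Exm}

\subsection{$\NEXP$ lower bound without parameters}

We adapt the construction in \cite[\S5.2]{II}, using a simpler family of variable-free formulas.

\begin{Thm}\label{thm:nexp}
Let $L$ be a nonlinear clx logic such that $L\sset\lgc{GL.3}$ and $L\nsupseteq\lgc{GL}$. Then $L$-unifiability of
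parameter-free formulas in one variable is $\NEXP$-hard.
\end{Thm}
\begin{proof}
As $L$ is nonlinear, any two rooted $L$-frames have a \emph{join}: an $L$-frame consisting of their disjoint union and a
new root of a fixed reflexivity. Let $I_i$ be the irreflexive chain of $i+1$ points, which is an $L$-frame. Some $L$-frame
has a reflexive point. If this can be an inner point, let $E_i$ be $I_i$ with a reflexive root attached. Otherwise, let
$E_i$ be the join of~$I_i$ and a reflexive point. Put
\[\gamma_i=\Box^{i+1}\bot\land\dia^i\top,\qquad\beta_i=\dia\gamma_i\land\neg\diadot\gamma_{i+1},\qquad\pi_i=\diadot\beta_i.\]
In an iterated join of the frames $E_i$, $i\in J$, the formulas $\gamma_j$ hold only in the chains, where no $\beta_j$ holds.
The root of~$E_i$ satisfies $\beta_j$ just for $j=i$, and a join point satisfies it just for the largest $j$ such that $E_j$
lies above it. Thus, the root satisfies $\pi_j$ iff $j\in J$.

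By \cite[Thm.~2.3]{II}, it is $\NEXP$-hard to decide the truth of sentences
\[\Phi=\exists X\sset\mathcal P(n)\ \forall t_0,\dots,t_{m-1}\sset n\ \chi(\dots,i\in t_\alpha,\dots,t_\alpha\in X,\dots),\]
where $n$ is in unary and $\chi$ is Boolean. We may assume that $m\ge2$, and that $\chi$ includes the conjuncts
$t_\alpha=t_{\alpha'}\to(t_\alpha\in X\leftrightarrow t_{\alpha'}\in X)$, with equality written out bitwise. Put
$\theta_\alpha=\pi_{n+m}\land\pi_{n+\alpha}\land\ET_{\alpha'<m,\,\alpha'\ne\alpha}\neg\pi_{n+\alpha'}$, and let $\xi$ be
\[\ET_{\alpha<m}\Bigl(\dia\theta_\alpha\land\ET_{i<n}\bigl(\Box(\theta_\alpha\to\pi_i)\lor\Box(\theta_\alpha\to\neg\pi_i)\bigr)\Bigr)
\to\chi\bigl(\dots,\dia(\theta_\alpha\land\pi_i),\dots,\dia(\theta_\alpha\land x),\dots\bigr).\]
If $X$ witnesses~$\Phi$, then $\xi$ is unified by substituting for~$x$ a formula expressing $\{i<n:\pi_i\}\in X$.

Conversely, let $\sigma$ be a variable-free unifier. For $t\sset n$, let $G_t$ be an iterated join of the $E_i$ for
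$i\in t\cup\{n+m\}$, and $G_{t,\alpha}$ the join of $G_t$ and $E_{n+\alpha}$. Let $X_\alpha$ be the set of~$t$ such that the
root of $G_{t,\alpha}$ satisfies~$\sigma(x)$. Given $t_0,\dots,t_{m-1}$, consider an iterated join of the frames
$G_{t_\alpha,\alpha}$. In this frame, $\theta_\alpha$ holds exactly at the root of $G_{t_\alpha,\alpha}$. So its root satisfies
the premise of~$\xi$, and $\chi(\dots,i\in t_\alpha,\dots,t_\alpha\in X_\alpha,\dots)$ is true. The extra conjuncts force all
the $X_\alpha$ to be equal, hence $X_0$ witnesses~$\Phi$.
\end{proof}

Theorem~\ref{thm:free} follows from Theorems \ref{thm:np} and~\ref{thm:nexp}, since parameter-free unifiability in
consistent clx logics is $\np$-hard and in $\NEXP$ \cite[Thms.~5.2, 4.2]{II}.

\subsection{Nonelementary complexity}

We now construct a subframe logic whose frames can compute with hereditarily finite sets. Let $\mathcal K$ be the class of
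reflexive frames with the following property. Whenever $C_1,\dots,C_5$ are pairwise incomparable clusters with a common
predecessor, $\lh{C_i}>i$, and $X_i=C_i^>$, then
\begin{equation}\label{eq:K}
X_3=X_1\cup X_2,\quad X_5=X_4\cup X_2,\quad X_1\sset X_4,\quad t\up\bez\{t\}=X_1\text{ for all }t\in X_4\bez X_1.
\end{equation}

\begin{Lem}
$\mathcal K$ is the class of finite frames of a finitely axiomatizable subframe logic $L_*\supseteq\lgc{S4}$.
\end{Lem}
\begin{proof}
Clearly, $\mathcal K$ is closed under subframes. Let $f$ be a p-morphism from $W\in\mathcal K$ onto a frame with clusters
$C_i$ as above. Above a preimage of their common predecessor, choose maximal clusters $C_i'$ meeting $f^{-1}[C_i]$. They
are pairwise incomparable, and $f$ maps $C_i'$ onto~$C_i$ and $(C_i')^>$ onto~$X_i$. Thus, \eqref{eq:K} transfers from~$W$
to its image. Finally, a failure of~\eqref{eq:K} is witnessed by a rooted subframe of at most $23$ points. Let $L_*$ be
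$\lgc{S4}$ plus the subframe formulas~\cite{fine} of the reflexive rooted frames of this size outside~$\mathcal K$. A
reflexive frame validates $L_*$ iff none of these is a p-morphic image of its subframe, that is, iff it is
in~$\mathcal K$.
\end{proof}

Put $V_0=\{\nul\}$ and $V_{k+1}=\mathcal P(V_k)$. A \emph{program} with $r$ registers and height~$n$ has finitely many
predicates. Each has a type $\tau\in\{0,\dots,n\}^r$, and applies to tuples $s\in\prod_{j<r}V_{\tau_j}$. The rules have the
following forms, where $\cup$ acts coordinatewise:
\begin{align*}
&\text{(R0)}\ \ R(\nul,\dots,\nul),&&\text{(R1)}\ \ R'(s),R''(s)\Rightarrow R(s),\\
&\text{(R2)}\ \ R'(s),R''(s')\Rightarrow R(s\cup s'),&&\text{(R3)}\ \ R'(s)\Rightarrow R(s[j:=\nul]),\\
&\text{(R4)}\ \ R'(s)\Rightarrow R(s[j:=\{s_j\}]).
\end{align*}
The predicates in a rule have the same type, except that $\tau_j$ may change arbitrarily in (R3), and increases by one in
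(R4). The program \emph{succeeds} if it derives some tuple for a designated goal predicate.

\begin{Lem}\label{lem:prog}
Deciding whether a program succeeds is $\TOWER$-hard.
\end{Lem}
\begin{proof}
For a set $J$ of registers, let $\Delta_{J,k}$ consist of the tuples that have the same element of~$V_k$ in all registers
from~$J$, and $\nul$ elsewhere. We get $\Delta_{J,0}$ by (R0). We get $\Delta_{J,k+1}$ from $\Delta_{J,k}$ by applying (R4) to
each $j\in J$, and closing under (R0) and (R2). A register~$j$ is existentially quantified, and given any desired type~$k$,
by (R3) followed by (R2) with $\Delta_{\{j\},k}$. Rule (R1) gives conjunction. After quantifying the unused registers, (R0)
gives the relation $s_i=\nul$, and $\Delta_{\{i,j\},k}$ gives $s_i=s_j$. Likewise, (R4) applied to $\Delta_{\{i,j\},k}$ gives
$s_j=\{s_i\}$, and (R2) applied to $\Delta_{\{i,l\},k}$ and $\Delta_{\{j,l\},k}$ gives $s_l=s_i\cup s_j$. Using equalities and
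quantifiers, we can move arguments of predicates between registers. Hence programs simulate, with polynomial overhead,
arbitrary Datalog programs over the sorts $V_0,\dots,V_n$ with the operations $\nul$, $\cup$, and $\{\cdot\}$.

Such a Datalog program can enumerate $V_n$ in the usual binary order. Suppose we have the first element~$t_0$, the last
element, and the successor relation on~$V_k$; this is trivial for $k=0$. We take the facts $F(t_0,\{t_0\})$ and
$S(t_0,\nul,\{t_0\})$, and for $t'$ the successor of~$t$, the rules
\begin{align*}
F(t,X)&\Rightarrow F(t',X\cup\{t'\}),\ S(t',X,\{t'\}),\\
S(t,X,Y)&\Rightarrow S(t',X,Y),\ S(t',X\cup\{t'\},Y\cup\{t'\}).
\end{align*}
For the last~$t$, $S(t,\cdot,\cdot)$ is a successor relation on~$V_{k+1}$ that starts with~$\nul$ and ends with the unique
$X$ such that $F(t,X)$. Over an enumerated domain, Datalog simulates a deterministic Turing machine for as many steps as
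there are elements~\cite{degv}. Acceptance within $\lh{V_n}$ steps is $\TOWER$-hard~\cite{schmitz}.
\end{proof}

\begin{Thm}\label{thm:tower}
$L_*$-unifiability is $\TOWER$-hard.
\end{Thm}
\begin{proof}
Given a program, we take a variable $x_R$ for each predicate, parameters $\ell_{j,k}$ ($j<r$, $k<n$) called \emph{labels}
of register~$j$, and parameters $\mu_{i,h}$ ($1\le i\le5$, $0\le h\le i$). Write $\mu_i=\mu_{i,0}$. Let $\omega$ be the
conjunction of all formulas
\[\dia\mu_i,\quad\Box\neg(p\land p'),\quad\Box(\mu_{i,h}\to\dia\mu_{i,h'}),\quad\Box(\mu_i\to\Box\neg\mu_{i'}),\quad
\Box(\ell_{j,k}\to\Box\neg\mu_i),\]
where $p,p'$ are distinct parameters, and $i\ne i'$. We abbreviate $[i]\psi=\Box(\mu_i\to\psi)$ and
$\p i\psi=\dia(\mu_i\land\psi)$. Let $\varepsilon$, $\varepsilon_j$, and $\bar\varepsilon_j$ say that the current point sees no
labels, no labels of register~$j$, and no labels of registers other than~$j$, respectively. We use the \emph{transfer
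clauses}
\begin{gather*}
[2]\varepsilon\land[1]x_R\to\p3x_R,\qquad[2]\varepsilon\land[3]x_R\to\p1x_R,\\
[1]\varepsilon\land[2]x_R\to\p3x_R,\qquad[1]\varepsilon\land[3]x_R\to\p2x_R,\qquad[4]\varepsilon\land[5]x_R\to\p2x_R
\end{gather*}
for all~$R$, and a clause for each rule:
\begin{align*}
&\text{(R0)}&&[3]\varepsilon\to\p3x_R,\\
&\text{(R1)}&&[3]x_{R'}\land[3]x_{R''}\to\p3x_R,\\
&\text{(R2)}&&[1]x_{R'}\land[2]x_{R''}\to\p3x_R,\\
&\text{(R3)}&&[1]\bar\varepsilon_j\land[2]\varepsilon_j\land[3]x_{R'}\to\p2x_R,\\
&\text{(R4)}&&[1]\Box\neg\ell_{j,k}\land[4](\bar\varepsilon_j\land\dia\ell_{j,k})\land[2]\varepsilon_j\land[3]x_{R'}\to\p5x_R,
\end{align*}
where $k$ is the type of register~$j$ in~$R'$. Let $\xi$ be the conjunction of $\neg x_{\mathrm{goal}}$ and of the formulas
$\omega\to\chi$ for all these clauses~$\chi$. By Lemma~\ref{lem:prog}, the next two claims prove the theorem.

\begin{Cl}
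If the program does not succeed, then $\xi$ is $L_*$-unifiable.
\end{Cl}
\begin{proof}
For an up-set~$X$ of a model, define $\val_{j,k}(X)\in V_k$ by
\[\val_{j,0}(X)=\nul,\qquad\val_{j,k+1}(X)=\{\val_{j,k}(t\up):t\in X,\ t\model\ell_{j,k}\}.\]
These functions commute with unions. By induction on~$k$, each condition $\val_{j,k}(u\up)=a$ is expressed at~$u$ by a
formula in the labels. For $R$ of type~$\tau$, let $\sigma(x_R)$ express that $R(s)$ is derivable, where
$s_j=\val_{j,\tau_j}(u\up)$. Then $\sigma(x_{\mathrm{goal}})$ is false everywhere.

Let $\omega$ hold at a point of an $L_*$-model. Above it, choose maximal clusters $C_i$ containing a point
satisfying~$\mu_i$. By~$\omega$, they have $\lh{C_i}>i$, they are pairwise incomparable, and they carry no labels. So
\eqref{eq:K} holds, and the values at points of~$C_i$ are those of~$X_i$. The transfer clauses and the clauses for
(R0)--(R3) follow at once from $X_3=X_1\cup X_2$, $X_5=X_4\cup X_2$, and $X_1\sset X_4$.

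Under the premises of the clause for (R4), $X_3$ and $X_5$ both agree with~$X_2$ in registers other than~$j$. In
register~$j$, they agree with $X_1$ and~$X_4$, respectively. There are points $t\in X_4$ labelled~$\ell_{j,k}$. Each of them
lies outside~$X_1$, hence $t\up=\{t\}\cup X_1$, and it has no other label. Thus,
$\val_{j,k+1}(X_5)=\{\val_{j,k}(X_3)\}$, as required.
\end{proof}

\begin{Cl}
If the program succeeds, then $\xi$ is not $L_*$-unifiable.
\end{Cl}
\begin{proof}
Consider the poset of triples $\p{j,k,a}$ with $j<r$, $k<n$, and $a\in V_k$, whose order is generated by
$\p{j,k+1,a}\le\p{j,k,b}$ for $b\in a$. The only parameter true at $\p{j,k,a}$ is~$\ell_{j,k}$. Put $D_{j,0}(\nul)=\nul$,
$D_{j,k+1}(a)=\{\p{j,k,b}:b\in a\}\up$, and $D(s)=\bigcup_jD_{j,\tau_j}(s_j)$ for $s$ of type~$\tau$. Then $D$ commutes with
unions, and $D_{j,k+1}(\{a\})$ is $D_{j,k}(a)$ with the root $\p{j,k,a}$ attached.

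Let $C_i$ be a cluster of $i+1$ points satisfying $\mu_{i,0},\dots,\mu_{i,i}$, one each. Given up-sets $X_i$ of the poset
that satisfy~\eqref{eq:K}, attach $C_i$ below~$X_i$, and add a common root with all parameters false. The root
satisfies~$\omega$. The frame is in~$\mathcal K$, since its only proper clusters have sizes $2,\dots,6$, which leaves just
one choice of clusters in the definition of~$\mathcal K$. We call this the test $\p{X_1,X_2,X_4}$.

Let $\sigma$ be a unifier. Say that $R$ \emph{holds at $\p{i,X}$} if $\sigma(x_R)$ is true at the $\mu_i$-point
of~$X^{C_i}$. The tests $\p{X,\nul,X}$ and $\p{\nul,X,\nul}$, with the transfer clauses, show that this is independent of
$i\in\{1,2,3\}$, and that it follows from the case $i=5$.

We show by induction on derivations that if $R(s)$ is derivable, then $R$ holds at $\p{3,D(s)}$. For (R0) and (R1), use the
test $\p{D(s),\nul,D(s)}$. For (R2), use $\p{D(s),D(s'),D(s)}$. For the other rules, let $s$ be the tuple in the premise,
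$k$ the type of its register~$j$, $X=D_{j,k}(s_j)$, and $Y=D(s[j:=\nul])$. Use $\p{X,Y,X}$ for (R3), and
$\p{X,Y,D_{j,k+1}(\{s_j\})}$ for (R4). For the goal predicate, this contradicts
$\vdash_{L_*}\neg\sigma(x_{\mathrm{goal}})$.
\end{proof}
\end{proof}

Theorem~\ref{thm:csf} follows from Corollary~\ref{cor:dec} and Theorem~\ref{thm:tower}.

\subsection{Undecidability of admissibility}\label{sec:undec}

Theorem~\ref{thm:depth} lets a unifier disregard most points of a long frame. To refute admissibility, it must also refute
the conclusion in some model, and this may force it to keep track of arbitrarily long frames. We use two such frames as
the axes of a grid.

Let $H$ be a finite graph, in which every vertex counts as adjacent to itself. Let $\pi,\pi'$ be induced paths in~$H$ from
$v_0$ to~$v_1$. A \emph{filling} is a map $h\colon\{0,\dots,N\}^2\to H$, $N\ge1$, such that $h(a,b)$ and $h(a',b')$ are
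adjacent whenever $\lh{a-a'}\le1$ and $\lh{b-b'}\le1$, and
\[h(0,b)=v_0,\qquad h(N,b)=v_1,\qquad h(a,0)\in\pi,\qquad h(a,N)\in\pi'.\]

\begin{Lem}[cf.\ \cite{gk,hr}]\label{lem:fill}
The existence of a filling is a $\Sigma^0_1$-hard problem.
\end{Lem}
\begin{proof}
The word problem for finitely presented groups is $\Sigma^0_1$-hard by the Novikov--Boone theorem~\cite[Ch.~12]{rot}. Given a
presentation and a word~$w$, add a generator~$g$ and the relation $g=w$. Triangulate the presentation complex, and take a
barycentric subdivision. The resulting complex is the clique complex of its $1$-skeleton~$H$, and $g$ is represented by an
induced cycle. Two nonadjacent vertices split the cycle into induced paths $\pi,\pi'$, and $w=1$ iff these are homotopic
with fixed endpoints.

A filling is a simplicial map from a triangulated square, so its first and last rows are homotopic. These are walks
within $\pi$ and~$\pi'$, hence they are homotopic to $\pi$ and~$\pi'$.

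Conversely, a path can be transformed to a homotopic one by repeating vertices, removing repetitions, and replacing
$u,v,u'$ with $u,u'$ or vice versa, where $u,v,u'$ are pairwise adjacent \cite[\S3.6]{span}. Pad all the walks involved to
a common length by repeating vertices. Each replacement, and each shift of a repetition from $u,u,v$ to $u,v,v$ or back,
then changes a single inner entry to an adjacent vertex. We list the successive walks as rows, and repeat the last row or
column to get a square. This is a filling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
The logic~$L$ is a finitely axiomatizable subframe logic. So it has the fmp and is decidable, and inadmissibility is
in~$\Sigma^0_1$. Its frames are the frames of the base logic in which no rooted subframe has an antichain of $k+1$ points.
All points that we create below are irreflexive for $\lgc{GLBW}_k$, and reflexive otherwise.

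To treat all five logics at once, we use \emph{terms} that denote down-sets. They are built from variables, $\nul$, and the
whole frame~$1$ by $\cup$, $\cap$, and $(s\bez t)\down$. A term denotes the set where an intuitionistic formula fails:
$\cup$ corresponds to~$\land$, $\cap$ to~$\lor$, and $(s\bez t)\down$ to $t\to s$. The last formula also expresses the
inclusion $s\sset t$. In the modal case, we prefix variables and implications with~$\boxdot$. Every substitution then
assigns down-sets to the variables, and substituting terms for variables is a legitimate substitution.

Given $H,\pi,\pi'$, we use variables $z_j$ ($j<k-2$), $x$, $y$, $e_0$, $e_1$, and $c_v$ ($v\in H$). Put
$Z_j=z_j\bez\bigcup_{j'\ne j}z_{j'}$. Points from different~$Z_j$ are incomparable. For $i<2$, define the terms
\begin{gather*}
P_i=(Z_i\cap x\bez y)\down,\qquad Q_i=(Z_i\cap y\bez x)\down,\qquad S_i=(Z_i\cap x\cap y)\down,\\
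M_i=\Bigl((z_0\cap z_1)\bez\Bigl(P_{1-i}\cup Q_{1-i}\cup\bigcup_{j\ge2}Z_j\down\Bigr)\Bigr)\down,\\
E=P_0\cap Q_0\cap P_1\cap Q_1\cap\bigcap_{j\ge2}Z_j\down,\qquad G=E\cap M_0\cap M_1.
\end{gather*}
The premises of our rule are
\begin{gather}
\label{eq:col}G\sset\bigcup_{v\in H}c_v,\qquad G\sset S_0\cup c_{v_0},\qquad G\cap e_0\sset c_{v_1},\\
\label{eq:row}G\sset S_1\cup\bigcup_{v\in\pi}c_v,\qquad G\cap e_1\sset\bigcup_{v\in\pi'}c_v,\\
\label{eq:adj}c_v\cap c_{v'}\sset\nul\qquad\text{for nonadjacent }v,v',
\end{gather}
and its conclusion is
\begin{equation}\label{eq:con}
E\cap\bigcap_{i<2}\Bigl((Z_i\bez(x\cup y))\down\cap(Z_i\cap e_i)\down\Bigr)\sset\Bigl(1\bez\bigcup_jz_j\Bigr)\down.
\end{equation}
By Lemma~\ref{lem:fill}, it suffices to show that the rule is inadmissible iff there is a filling.

\medskip\noindent\emph{From a filling to a substitution.}
Let $h$ be a filling of size~$N$. Take new variables $x_l,y_l$ for $1\le l\le N$, and put $D_{i,0}=P_i\cap Q_i$ and
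\[D_{i,l}=(Z_i\cap D_{i,l-1}\cap x_l\bez y_l)\down\cap(Z_i\cap D_{i,l-1}\cap y_l\bez x_l)\down.\]
These down-sets decrease with~$l$. For $u\in G$, let $d_i(u)$ be the largest $l\le N$ such that $u\in D_{i,l}$. Let $\sigma$
fix $z_j,x,y$, and put
\[\sigma(e_i)=D_{i,N},\qquad\sigma(c_v)=\{u\in G:h(d_0(u),d_1(u))=v\}\down.\]
The latter is a term, as it is a union of sets $((G\cap D_{0,a}\cap D_{1,b})\bez(D_{0,a+1}\cup D_{1,b+1}))\down$, where
$D_{i,N+1}=\nul$. Since $D_{i,1}\sset S_i$, points of $G\bez S_i$ have $d_i=0$. Thus, \eqref{eq:col} and~\eqref{eq:row} hold
under~$\sigma$ in every model. For~\eqref{eq:adj}, it suffices to prove that in an $L$-model,
\begin{equation}\label{eq:lip}
u\le g\in G\quad\text{implies}\quad d_i(g)\le d_i(u)\le d_i(g)+1,
\end{equation}
for then any two points of~$G$ above~$u$ have coordinates differing by at most one.

The first inequality is clear. If the second fails, there is $l$ such that $g\notin D_{i,l}$ and $u\in D_{i,l+1}$. Then $u$
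sees two incomparable points of $Z_i\cap D_{i,l}$. As $g\in E$, it also sees two incomparable points of
$Z_{1-i}\cap(P_{1-i}\cup Q_{1-i})$, and a point of each $Z_j$, $j\ge2$. These $k$ points form an antichain. Let $m\ge g$
witness $g\in M_i$. None of the $k$ points is $\le m$, because $m\in z_0\cap z_1$. None is $\ge m$, because $m$ lies outside
the down-sets $D_{i,l}$, $P_{1-i}$, $Q_{1-i}$, and $Z_j\down$, $j\ge2$. So $u\up$ has an antichain of $k+1$ points, a
contradiction.

It remains to refute \eqref{eq:con} under~$\sigma$. Take a root below the disjoint union of $k-4$ single points and two
ladders. Each ladder consists of a top point, then $N+1$ two-element antichains numbered $0,\dots,N$, and then a bottom
point, each layer lying below the preceding ones. This is an $L$-frame. Let $z_0,z_1$ be generated by the two top points,
and the other $z_j$ by the single points. Let $x_l$ and $y_l$ be generated by the left and the right points, respectively,
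of the antichains numbered~$l$, where $x_0=x$ and $y_0=y$. Then $Z_i$ is the $i$th ladder for $i<2$. Its top point is
outside $x\cup y$, and its bottom point is in~$D_{i,N}$. Every point is in some~$z_j$, so the root violates~\eqref{eq:con}.

\medskip\noindent\emph{From a substitution to a filling.}
Let $\sigma$ unify the premises but not the conclusion. We interpret all terms through~$\sigma$. Take an $L$-model whose
root violates~\eqref{eq:con}. Each of its points lies in some~$z_j$, hence all the $Z_j$ are up-sets. They are nonempty, and
for $i<2$, the set $Z_i$ contains points
\[p_i\in x\bez y,\qquad q_i\in y\bez x,\qquad t_i\notin x\cup y,\]
as well as a point of~$e_i$. The points $p_i$ and $q_i$ are incomparable. Since the model has width at most~$k$, it follows
that $Z_0$ and $Z_1$ have no three-element antichains, and the other $Z_j$ are chains of clusters.

Choose up-sets $U_0\sset\dots\sset U_N=Z_0$ and $V_0\sset\dots\sset V_N=Z_1$, $N\ge1$, that grow by at most one cluster in
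each step, with $U_0=\{p_0,q_0,t_0\}\up$ and $V_0=\{p_1,q_1,t_1\}\up$. Notice that $U_0$ and $V_0$ are disjoint from
$x\cap y$. We extend the generated submodel $\bigcup_jZ_j$ with the following new points, at which all atoms are false:
\begin{itemize}
\item $m_a$ below $U_a\cup t_1\up$, and $n_b$ below $V_b\cup t_0\up$, for $a,b\le N$;
\item $g_{a,b}$ below $m_a$, $n_b$, and $\bigcup_{j\ge2}Z_j$, for $a,b\le N$;
\item $r_{a,b}$ below $g_{a,b}$, $g_{a+1,b}$, $g_{a,b+1}$, and $g_{a+1,b+1}$, for $a,b<N$.
\end{itemize}
We check that $r_{a,b}\up$ has width at most~$k$. By Dilworth's theorem, the clusters of $U_{a+1}$ split into two chains,
and one of them lies within~$U_a$. Extend this chain with $m_a$ and $g_{a,b}$, and the other one with $m_{a+1}$ and
$g_{a+1,b+1}$. Likewise, cover $V_{b+1}$ with two chains, extended with $n_b,g_{a+1,b}$ and with $n_{b+1},g_{a,b+1}$.
Together with the $Z_j$, $j\ge2$, these $k$ chains cover everything above~$r_{a,b}$. Every new point is $\ge$ some $r_{a,b}$,
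so we have an $L$-model, and the premises hold in it.

The values of terms at the old points have not changed. All new points lie in $z_0\cap z_1$, hence in no~$Z_j$. So a new
point belongs to $P_i$, $Q_i$, $S_i$, or $Z_j\down$ exactly if it sees an old witness. It follows that $m_a\in M_0$,
$n_b\in M_1$, and $g_{a,b}\in G$. Moreover,
\[g_{0,b}\notin S_0,\qquad g_{N,b}\in e_0,\qquad g_{a,0}\notin S_1,\qquad g_{a,N}\in e_1.\]
By \eqref{eq:col} and~\eqref{eq:row}, we can choose $h(a,b)$ such that $g_{a,b}\in c_{h(a,b)}$, and the boundary conditions
of a filling hold. At the corners we choose $v_0$ or~$v_1$, which lie on both paths. Finally, \eqref{eq:adj} at $r_{a,b}$
shows that the four values of~$h$ on each unit square are pairwise adjacent. Thus, $h$ is a filling.
\end{proof}

\section{Conclusion}

The classification of unifiability in~\cite{II} extends to all tame logics, and for clx logics it now includes the
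parameter-free case. Its matching classification of admissibility does not extend: in $\lgc{S4BW}_4$, unifiability with
parameters is $\Sig$-complete, while admissibility is undecidable even without parameters.

Some questions remain. We have not determined whether admissibility is decidable at widths $2$ and~$3$. Our reduction
needs two independent ladders of width~$2$, so it does not reach these cases. We have not classified unifiability in tame
logics with a constant number of parameters. Finally, Theorem~\ref{thm:csf} gives the worst case for finitely
axiomatizable cofinal subframe logics of unbounded width, but it does not tell which of them have an elementary
unifiability problem.

\begin{thebibliography}{99}
\small
\bibitem{chag} A.~V. Chagrov, \emph{A decidable modal logic for which the admissibility of inference rules is an
undecidable problem}, Algebra i Logika 31 (1992), no.~1, 83--93.
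\bibitem{cz} A.~Chagrov and M.~Zakharyaschev, \emph{Modal logic}, Oxford University Press, 1997.
\bibitem{degv} E.~Dantsin, T.~Eiter, G.~Gottlob, and A.~Voronkov, \emph{Complexity and expressive power of logic
programming}, ACM Computing Surveys 33 (2001), 374--425.
\bibitem{fine} K.~Fine, \emph{Logics containing K4, Part~II}, Journal of Symbolic Logic 50 (1985), 619--651.
\bibitem{gk} E.~Gafni and E.~Koutsoupias, \emph{Three-processor tasks are undecidable}, SIAM Journal on Computing 28
(1999), 970--983.
\bibitem{ghil} S.~Ghilardi, \emph{Best solving modal equations}, Annals of Pure and Applied Logic 102 (2000), 183--198.
\bibitem{gim} H.~Gimbert, \emph{Distributed asynchronous games with causal memory are undecidable}, Logical Methods in
Computer Science 18 (2022), no.~3.
\bibitem{hem} L.~Hemachandra, \emph{The strong exponential hierarchy collapses}, Journal of Computer and System Sciences 39
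(1989), 299--322.
\bibitem{hr} M.~Herlihy and S.~Rajsbaum, \emph{The decidability of distributed decision tasks}, Proc.\ 29th STOC, 1997,
589--598.
\bibitem{admcomp} E.~Je\v r\'abek, \emph{Complexity of admissible rules}, Archive for Mathematical Logic 46 (2007), 73--92.
\bibitem{sfef} E.~Je\v r\'abek, \emph{Substitution Frege and extended Frege proof systems in non-classical logics}, Annals
of Pure and Applied Logic 159 (2009), 1--48.
\bibitem{I} E.~Je\v r\'abek, \emph{Rules with parameters in modal logic~I}, Annals of Pure and Applied Logic 166 (2015),
881--933.
\bibitem{II} E.~Je\v r\'abek, \emph{Rules with parameters in modal logic~II}, arXiv:1905.13157.
\bibitem{talks} E.~Je\v r\'abek, \emph{Complexity of unification and admissibility with parameters in transitive modal
logics}, slides, TbiLLC, Gudauri, 2013; \emph{Admissible rules and their complexity}, slides, Szklarska Por\c eba, 2019.
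\bibitem{paw} P.~Pawlowski, \emph{Unification for modal logic K is undecidable. A short note}, arXiv:2612.01898.
\bibitem{rot} J.~J. Rotman, \emph{An introduction to the theory of groups}, 4th ed., Springer, 1995.
\bibitem{ryb} V.~V. Rybakov, \emph{Admissibility of logical inference rules}, Elsevier, 1997.
\bibitem{schmitz} S.~Schmitz, \emph{Complexity hierarchies beyond Elementary}, ACM Transactions on Computation Theory 8
(2016), no.~1.
\bibitem{span} E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.
\bibitem{wz} F.~Wolter and M.~Zakharyaschev, \emph{Undecidability of the unification and admissibility problems for modal
and description logics}, ACM Transactions on Computational Logic 9 (2008), no.~4.
\bibitem{zakh} M.~Zakharyaschev, \emph{Canonical formulas for K4, Part~II: Cofinal subframe logics}, Journal of Symbolic
Logic 61 (1996), 421--449.
\end{thebibliography}
\end{document}
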